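# Perfect matchings and the primary decomposition of polyomino ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal primary decomposition of the ideal of inner 2-minors for every collection of cells that avoids one configuration, called a *claw*. Neither the number of holes nor the thickness is restricted. The ideal is radical and Cohen–Macaulay, and its minimal primes are in explicit bijection with certain perfect matchings of a graph attached to the collection. The proof uses a presentation of the coordinate ring, valid for all collections of cells, in terms of a lattice basis ideal. As applications, we obtain a prime polyomino whose coordinate ring is not normal, and a counterexample to a conjecture of Hibi and Qureshi.

*2020 Mathematics Subject Classification:* 05B50, 05E40. *Keywords:* polyominoes, primary decomposition, perfect matchings.

## 1. Introduction

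A polyomino is a plane figure made of finitely many unit squares glued along edges. Qureshi [15] attached to each polyomino $\mathcal P$, and more generally to each collection of cells, the ideal $I_{\mathcal P}$ of its inner 2-minors and the quotient ring $K[\mathcal P]$. Later work has tried to read the algebra of this ring from the shape of $\mathcal P$; see the survey [14].

Primality has received the most attention. If a polyomino has no holes, its ring is a normal Cohen–Macaulay domain [8, 16]. The ideal is also prime for a rectangle with a convex polyomino removed [9], and whenever the inner 2-minors form a Gröbner basis for one of Qureshi's lexicographic orders [19]. Mascia, Rinaldo and Romeo [13] showed that a zig-zag walk prevents primality. The converse is known for several classes, including closed paths [3] and their dilations [12].

Much less is known about non-prime ideals. Cisto, Navarra and Veer [5] wrote $\sqrt{I_{\mathcal P}}$ as a redundant intersection of primes $J_X$ indexed by admissible sets. They found the minimal primary decomposition for closed paths, which are thin and have one hole. There the ideal is radical by [4] and has at most two components. Some non-prime collections are shown to be Cohen–Macaulay in [2]. The last section of [5] asks about radicality and unmixedness beyond closed paths, and for the closed configurations that produce the other minimal primes.

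We answer these questions for all *claw-free* collections of cells (Definition 2.2). This class includes every thin polyomino in which no two cells form a pinch, all dilations of these, and the collections of cells treated in [19]. Our main result, Theorem 4.8, states that $I_{\mathcal P}$ is then radical and Cohen–Macaulay, and that its minimal primes correspond bijectively to the *proper* perfect matchings of a graph $G_{\mathcal P}$. The hypothesis cannot be removed (Example 5.6). For collections with claws we obtain the presentation of Theorem 3.5 and the height bound of Proposition 3.7, but no decomposition.

The method is to order the maximal rectangles of $\mathcal P$, as one orders concepts in formal concept analysis [7]. This exhibits $K[\mathcal P]$ as a quotient of a ring of flows, of the kind used for toric quiver varieties [1]. We analyse the resulting lattice basis ideal following Eisenbud–Sturmfels [6] and Hoşten–Shapiro [11]. We control depth with Stanley's criterion for modules of covariants [17].

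Section 2 fixes the terminology and introduces claws. Section 3 constructs the presentation. Section 4 proves the main theorem. Section 5 contains the applications and some questions.

## 2. Intervals, collections of cells and claws

For integers $a\le b$, put $[a,b]=\{a,\dots,b\}$. An *interval* of $\mathbb Z^2$ is a product $Q=Q_1\times Q_2$ of two such sets, and $Q_1$ is its *range*. The endpoints of $Q_1$ are the *left* and *right ends* of $Q$. Those of $Q_2$ are its *lower* and *upper ends*. A *cell* is an interval $C(i,j)=[i,i+1]\times[j,j+1]$.

Let $\mathcal P$ be a finite non-empty collection of cells, with vertex set $V(\mathcal P)$. It is a *polyomino* if it is connected through common edges, and a polyomino is *simple* if it has no holes. We call $\mathcal P$ *thin* if it contains no $2\times2$ block of cells. A *pinch* is a vertex that lies in exactly two cells of $\mathcal P$, these having no common edge.

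An *inner interval* is an interval of positive width and height all of whose cells belong to $\mathcal P$. A *horizontal edge interval* is an interval $[a,b]\times\{j\}$, with $a<b$, whose unit segments are edges of cells of $\mathcal P$. Vertical edge intervals are defined in the same way.

Fix a field $K$. An inner interval with opposite corners $a,b$ and $c,d$ gives the *inner 2-minor* $x_ax_b-x_cx_d$. These binomials generate $I_{\mathcal P}\subset S=K[x_v:v\in V(\mathcal P)]$, and $K[\mathcal P]=S/I_{\mathcal P}$.

A set $X\subseteq V(\mathcal P)$ is *admissible* if, for every inner interval, it contains either no corner or two adjacent corners. Let $J_X$ be the sum of $(x_v:v\in X)$ and the ideal of the lattice spanned by the exponent vectors of the inner 2-minors with no corner in $X$.

**Proposition 2.1** ([5, Section 3]). *The exponent vectors of the cells are linearly independent, and $J_\emptyset$ is a minimal prime of $I_{\mathcal P}$ of height $|\mathcal P|$. Every $J_X$ is prime. If $\mathfrak p$ is a minimal prime of $I_{\mathcal P}$, then $X=\{v:x_v\in\mathfrak p\}$ is admissible and $\mathfrak p=J_X$.*

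A cell *touches* an inner interval at the corner $v$ if their intersection is $\{v\}$.

**Definition 2.2.** Let $Q\ne Q'$ be maximal inner intervals with the same lower left corner. Suppose that $I=Q\cap Q'$ lies in no third maximal inner interval. We call $I$ a *claw* if $\mathcal P$ contains the three cells touching $I$ at its lower left, lower right and upper left corners. The rotated configurations are also called claws. The collection is *claw-free* if it has none.

Here is the smallest claw. In all pictures a dot is a missing cell.

```
# # .
. I #
# . #
```

**Example 2.3.** The following collections are claw-free.

1. Thin polyominoes without pinches, since in a thin polyomino the common corner of $Q$ and $Q'$ in a claw is a pinch. These include closed paths and the grid polyominoes of [13].
2. Dilations of claw-free collections, in which each cell is replaced by a $p\times q$ block. Dilation preserves the maximal inner intervals and the claws.
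3. Collections satisfying the Gröbner basis condition of [15, Theorem 4.1] or its mirror image, which are those of [19]. That condition forbids a cell of $\mathcal P$ to touch a maximal inner interval at its upper right or lower left corner. A claw supplies touching cells in both diagonal directions.

## 3. The poset of maximal intervals and related ideals

In this section $\mathcal P$ is an arbitrary collection of cells.

### 3.1. Necks

Let $\mathcal M$ be the set of maximal inner intervals. Let $\mathcal H$ and $\mathcal V$ be the sets of maximal horizontal and maximal vertical edge intervals. The elements of $\mathcal H\cup\mathcal M\cup\mathcal V$ are called *nodes*. We order them by
$$Q'\preceq Q\iff Q'_1\subseteq Q_1\ \text{ and }\ Q'_2\supseteq Q_2 .$$
The maximal nodes are those of $\mathcal H$, and the minimal nodes are those of $\mathcal V$. A vertex $v$ lies in a unique $H_v\in\mathcal H$ and a unique $V_v\in\mathcal V$. The nodes containing $v$ are exactly those between $V_v$ and $H_v$.

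Reflections in the coordinate axes preserve the order. Reflection in the diagonal, which we call *transposition*, reverses it. Since a node outside $\mathcal H$ cannot be extended vertically, we have:

$(*)$ If $Q',Q''\notin\mathcal H$ meet and $Q'_1\subseteq Q''_1$, then $Q'\preceq Q''$.

**Definition 3.1.** An *arrow* is a pair $(Q,Q')$ in which $Q$ covers $Q'$. It *leaves* $Q$ and *enters* $Q'$. A *path* is a saturated decreasing chain, regarded as a set of arrows. A *neck* is a pair $(T,B)$ with $B\prec T$ such that the nodes strictly between $B$ and $T$ form a poset with at least two connected components. We call $T$ its *top* and $B$ its *bottom*.

**Lemma 3.2.**

1. *The top and bottom of a neck $(T,B)$ are joined by exactly two paths, called its sides. They are disjoint, and each has at least two arrows.*
2. *Each side has one of four types NE, NW, SE, SW, which are mirror images of one another. On a side of type NE, the nodes other than $T$ have the right end of $B$, and the nodes other than $B$ have the upper end of $T$. Moreover, $T$ extends further right than $B$. If $v$ is the upper right corner of $T\cap B$, then the cell with lower left corner $v$ is in $\mathcal P$, and no other side of type NE has the same $v$.*
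3. *If two distinct nodes covered by $T$ have a common lower bound, then they have a greatest lower bound $B$, and $(T,B)$ is a neck.*
4. *The arrows leaving $T$ can be linearly ordered so that the necks with top $T$ begin with distinct pairs of consecutive arrows.*

*Proof.* Let $T=[a,b]\times[c,d]\notin\mathcal V$. By $(*)$, the nodes strictly below $T$ are ordered by inclusion of their ranges. Every singleton of $[a,b]$ is such a range.

An *upper span* is a maximal interval $s\subseteq[a,b]$ of positive length such that $s\times[d,d+1]$ is inner. *Lower spans* are defined using $s\times[c-1,c]$. If $s$ is an upper span, a maximal inner interval containing $s\times[c,d+1]$ has range $s$, by the maximality of $s$ and of $T$. The same applies to lower spans. Conversely, a node of $\mathcal M$ strictly below $T$ is taller than $T$, so its range lies in a span.

Hence the nodes covered by $T$ correspond to the maximal members among the spans and singletons. Distinct upper spans are disjoint, and so are distinct lower spans. Thus an integer lies in at most two of these maximal ranges. If we order them from left to right, only consecutive ones can meet.

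Suppose that two of them meet, say $[a_1,b_1]$ and $[a_2,b_2]$ with $a_1<a_2\le b_1<b_2$. After a reflection, the first is a lower span and the second is an upper span. Then
$$C(b_1,c-1)\notin\mathcal P,\qquad C(a_2-1,d)\notin\mathcal P,\qquad C(b_1,d)\in\mathcal P .$$
There is a node $B\prec T$ with range $[a_2,b_1]$. This is clear if $a_2=b_1$. Otherwise take a maximal inner interval containing $[a_2,b_1]\times[c-1,d+1]$; the two missing cells prevent it from being wider. This $B$ is the greatest lower bound of the two nodes.

The nodes strictly between $B$ and $T$ have ranges $[i,b_1]$ with $i<a_2$, or $[a_2,j]$ with $j>b_1$. They form two non-empty, mutually incomparable chains. This proves (3). For any neck, the maximal nodes of two different components are covered by the top, and the bottom must be their greatest lower bound. So every neck arises in this way, which gives (1) and (4).

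The nodes of the first chain have right end $b_1$. Their upper end is $d$, because $C(a_2-1,d)$ is missing. This is the side of type NE, with $v=(b_1,d)$. The other side is symmetric and has type SW.

Finally, start at $C(b_1,d)$. The first missing cell to the left is $C(a_2-1,d)$, and the first one below is $C(b_1,c-1)$. So $v$ determines $B_1$ and $T_2$. By $(*)$ and its transpose, it determines $B$ and $T$. ∎

For $Q\in\mathcal M$, let $\Gamma_Q$ be the following graph. Its vertices are the arrows entering $Q$. Each neck with bottom $Q$ gives an edge joining the last arrows of its two sides. By the transpose of Lemma 3.2(4), $\Gamma_Q$ is a forest.

**Lemma 3.3.** *An arrow $\alpha=(Q,Q')$ lies on at most one side of each type. If it lies on sides of types NE and SE, then $Q\in\mathcal M$, and $Q,Q'$ have the same right end. It lies on at most three sides, and if it lies on three, then $Q\cap Q'$ is a claw.*

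*Proof.* If $\alpha$ lies on a side of type NE, the point $v$ of Lemma 3.2(2) is the upper right corner of $Q\cap Q'$. This gives the first assertion.

Let $\alpha$ lie on sides of types NE and SE. If $Q$ were the top of both necks, then $Q'$ would belong to $\mathcal M$ and have the same upper and lower ends as $Q$. This would give $Q'\subsetneq Q$, which is impossible. So $Q$ is an intermediate node of one of the two sides, and the second assertion follows. In the same way, if $\alpha$ lies on sides of types NE and NW, then $Q'\in\mathcal M$, and $Q,Q'$ have the same upper end. The mirror statements hold too.

If $\alpha$ lies on three sides, we may assume that their types are SW, SE and NW. Then $Q,Q'\in\mathcal M$ have the same lower left corner, and Lemma 3.2(2) provides the three touching cells. By $(*)$ and its transpose, a maximal inner interval containing $Q\cap Q'$ lies between $Q'$ and $Q$, so it is one of them. Thus $Q\cap Q'$ is a claw. A fourth side would force $Q=Q'$. ∎

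### 3.2. The lattice basis ideal of the necks

Let $n$ be the number of arrows, $r$ the number of necks, and $m=|\mathcal M|$. Grade $A=K[y_\alpha:\alpha\text{ an arrow}]$ by $\mathbb Z^{\mathcal M}$, setting
$$\deg y_{(Q,Q')}=e_Q-e_{Q'},\qquad e_Q=0\ \text{ for }Q\in\mathcal H\cup\mathcal V .$$
For a neck $\nu$ with sides $\sigma,\sigma'$, put
$$f_\nu=\prod_{\alpha\in\sigma}y_\alpha-\prod_{\alpha\in\sigma'}y_\alpha ,$$
and let $a_\nu\in\mathbb Z^n$ be its exponent vector. The $f_\nu$ are homogeneous. Let $F$ be the ideal they generate.

**Lemma 3.4.** *The vectors $a_\nu$ form part of a basis of $\mathbb Z^n$.*

*Proof.* List the necks by increasing top, along a linear extension of $\preceq$. List those with the same top in the order of Lemma 3.2(4). The later of the two first arrows of a neck occurs in no earlier neck. These arrows therefore select a triangular $r\times r$ submatrix with diagonal entries $\pm1$. ∎

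**Theorem 3.5.** *All paths from $Q$ to $Q'$ give the same monomial $y(Q,Q')$ in $A/F$. The assignment $x_v\mapsto y(H_v,V_v)$ induces an isomorphism $K[\mathcal P]\cong(A/F)_0$.*

*Proof.* For the first assertion, use induction on the number of nodes between $Q'$ and $Q$. Two paths with the same first arrow are covered by the inductive hypothesis. If the first arrows differ, Lemma 3.2(3) gives a neck $(Q,B)$ with $B\succeq Q'$. By induction, we may reroute the two paths along its sides and then along a common path from $B$ to $Q'$. Their monomials then differ by a multiple of $f_{(Q,B)}$.

If $v\in Q\in\mathcal M$, then $y(H_v,V_v)=y(H_v,Q)\,y(Q,V_v)$. So the inner 2-minors map to zero, and we obtain $\varphi:K[\mathcal P]\to(A/F)_0$.

A monomial $u\in A_0$ is a multiset of arrows with as many entering as leaving each $Q\in\mathcal M$. Pair the entering arrows with the leaving ones at every such $Q$. This splits $u$ into paths from $\mathcal H$ to $\mathcal V$. A path from $H$ to $V$ determines the vertex $H\cap V$. Let $\psi(u)\in K[\mathcal P]$ be the product of the corresponding variables.

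Two pairings differ by a sequence of exchanges. An exchange at $Q$ swaps the continuations of two paths through $Q$, which changes the product by a multiple of a 2-minor of $Q$. Hence $\psi$ is a well-defined ring homomorphism $A_0\to K[\mathcal P]$.

The space $F_0$ is spanned by the elements $uf_\nu$ of degree zero with $u$ a monomial. In the first term of $uf_\nu$, choose the pairing so that the side of $\nu$ lies within one path. Replacing it by the other side does not change the ends of that path. So $\psi(F_0)=0$, and $\psi$ induces the inverse of $\varphi$. ∎

In geometric arguments we assume that $K$ is algebraically closed. This loses nothing, since the statements we prove about $I_{\mathcal P}$ and the $J_X$ descend along field extensions.

Let $\mathcal Y$ and $\mathcal Z$ be the zero sets of $F$ and $I_{\mathcal P}$, and let $\pi:\mathcal Y\to\mathcal Z$ be the induced map. The torus $\mathbb T=(K^*)^{\mathcal M}$ acts on $\mathcal Y$ through the grading and preserves the fibres of $\pi$.

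Call $y\in\mathcal Y$ *stable* if every $Q\in\mathcal M$ is entered by an arrow with $y_\alpha\neq0$. Working downwards through the poset shows that $\mathbb T$ acts freely on stable points. The equations of the necks with bottom $Q$ are linear in the arrows entering $Q$. Let $\Sigma_Q(y)$ be this linear system, with its coefficients evaluated at $y$.

For $x\in\mathcal Z$ and a node $Q$, write $x|_Q$ for the matrix $(x_v)_{v\in Q}$. It has rank at most one, and its rows are indexed by the $H\in\mathcal H$ with $H\succeq Q$.

**Lemma 3.6.** *Every $x\in\mathcal Z$ has a stable lift $y\in\pi^{-1}(x)$. Suppose that $\Sigma_Q(y)$ has a one-dimensional solution space for every $Q\in\mathcal M$ with $x|_Q=0$. Then the stable lifts of $x$ form a single $\mathbb T$-orbit. If this condition fails, then $\dim\pi^{-1}(x)>m$.*

*Proof.* We treat the nodes of $\mathcal M\cup\mathcal V$ in decreasing order, choosing at each step the values of the entering arrows. Write $\eta_Q=(y(H,Q))_{H\succeq Q}$, where $H$ runs over $\mathcal H$; thus $\eta_H=(1)$. We maintain two conditions:

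- the equations of the necks whose bottom has been treated hold;
- for each treated $Q\in\mathcal M$, the vector $\eta_Q$ is non-zero, and every column of $x|_Q$ is a multiple of it.

Let $Q$ be the next node. If $Q\in\mathcal V$, put $\eta=x|_Q$. If $Q\in\mathcal M$ and $x|_Q\ne0$, let $\eta$ be any non-zero vector in the column space of $x|_Q$. In both cases, for each $Q^+$ covering $Q$, the restriction of $\eta$ to the rows of $Q^+$ is a unique multiple of $\eta_{Q^+}$. Take that multiple as $y_{(Q^+,Q)}$. Then $\eta_Q=\eta$. For a neck $(T,Q)$, the product along either side multiplies $\eta_T\neq0$ into the restriction of $\eta$. So the two products agree.

If $Q\in\mathcal M$ and $x|_Q=0$, choose any non-zero solution of $\Sigma_Q$. One exists because the forest $\Gamma_Q$ has fewer edges than vertices.

The result is a stable lift. Conversely, every stable lift arises from this procedure, because $x|_Q$ is the product of the column $\eta_Q$ and the row $(y(Q,V))_V$.

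Suppose that the solution spaces are one-dimensional. Then any stable lift can be rescaled, one node at a time, to agree with $y$. If instead one of the spaces is larger, non-proportional solutions in it extend to lifts in different orbits. The fibre then contains infinitely many orbits of dimension $m$. ∎

Call a set $W$ of arrows *closed* if each neck meets it in both sides or in neither. Let $N(W)$ be the set of necks meeting $W$. Let $\mathfrak q_W$ be the sum of $(y_\alpha:\alpha\in W)$ and the ideal of the lattice $\Lambda_W=\langle a_\nu:\nu\notin N(W)\rangle$.

After the variables outside $W$ are inverted, this lattice ideal is generated by the $f_\nu$ with $\nu\notin N(W)$. By Lemma 3.4 and [6, Section 2], $\mathfrak q_W$ is a prime containing $F$, and
$$\operatorname{height}\mathfrak q_W=r+|W|-|N(W)| .\tag{1}$$
The variables in any prime $\mathfrak q\supseteq F$ form a closed set $W$, and then $\mathfrak q\supseteq\mathfrak q_W$. So every minimal prime of $F$ is some $\mathfrak q_W$.

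**Proposition 3.7.** *We have $n-r-m=|V(\mathcal P)|-|\mathcal P|$. If $\mathcal P$ has $k$ claws, then*
$$\operatorname{height}I_{\mathcal P}\ge|\mathcal P|-\lfloor k/2\rfloor .$$

*Proof.* The points of $\mathcal Z$ with no zero coordinate form a set of dimension $|V(\mathcal P)|-|\mathcal P|$. Its preimage is the set of points of $\mathcal Y$ with no zero coordinate, which has dimension $n-r$. By Lemma 3.6 the fibres are single orbits. This gives the equality.

For a closed set $W$, count the pairs consisting of an arrow of $W$ and a side containing it. Lemma 3.3 gives
$$2|N(W)|\le\#\{\text{pairs}\}\le2|W|+k .\tag{2}$$
By (1), $\dim\mathcal Y\le n-r+\lfloor k/2\rfloor$. By Lemma 3.6, $\dim\mathcal Z\le\dim\mathcal Y-m$. ∎

## 4. Primary decomposition of claw-free collections of cells

Throughout this section $\mathcal P$ is claw-free, so every arrow lies on at most two sides. Put $\delta=|V(\mathcal P)|-|\mathcal P|$.

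### 4.1. The neck graph and its perfect matchings

**Definition 4.1.** The vertices of the graph $G_{\mathcal P}$ are the sides of the necks. Each neck gives an edge joining its two sides. Each arrow that lies on two sides gives an edge joining those sides.

A perfect matching of $G_{\mathcal P}$ is determined by the set $W$ of arrows that it uses, and we simply call $W$ a *matching*. Thus a matching is a closed set in which every arrow lies on two sides and no side contains two arrows. The empty set is a matching: it corresponds to using all the neck edges.

**Proposition 4.2.** *The $f_\nu$ form a regular sequence, and $F=\bigcap_W\mathfrak q_W$, where $W$ runs over the matchings. In particular, $K[\mathcal P]$ is reduced.*

*Proof.* By (1) and (2), every $\mathfrak q_W$ has height at least $r$, with equality exactly when $W$ is a matching. So $F$ is a complete intersection, and by Krull's theorem its minimal primes are the $\mathfrak q_W$ for $W$ a matching. It remains to show that $F$ and $\mathfrak q_W$ agree after localizing at $\mathfrak q_W$.

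The variables indexed by $W$ split into cycles $w_1,\dots,w_l,w_{l+1}=w_1$, with distinct necks $\nu_i$ such that
$$f_{\nu_i}=\pm(u_iw_i-u_i'w_{i+1}).$$
Here $u_i,u_i'$ are monomials in the variables outside $W$. Put $g=\prod_i u_i-\prod_i u_i'$. Going once around the cycle gives $gw_j\in F$ for every $j$.

The exponent vector of $g$ is $\sum_i\pm a_{\nu_i}$, which is not in $\Lambda_W$ by Lemma 3.4. Hence $g\notin\mathfrak q_W$, and the localization of $F$ contains all variables indexed by $W$. It also contains the ideal of $\Lambda_W$, since the other variables are units there.

Thus $F$ is radical. By Theorem 3.5, $K[\mathcal P]$ is a subring of the reduced ring $A/F$. ∎

### 4.2. The Cohen–Macaulay property

Some components of $\mathcal Y$ have images of dimension less than $\delta$. To discard them, we show that $K[\mathcal P]$ is Cohen–Macaulay. Say that an arrow $(Q,Q')$, or a neck $(Q,Q')$, *leaves* a set $U$ of nodes if $Q\in U$ and $Q'\notin U$. It *enters* $U$ if $Q\notin U$ and $Q'\in U$.

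**Lemma 4.3.** *Let $\emptyset\neq U\subseteq\mathcal M$. Fewer necks than arrows leave $U$, and fewer necks than arrows enter $U$.*

*Proof.* By transposition, it suffices to prove the first assertion. A neck leaving $U$ has an arrow leaving $U$ on each side, and every arrow lies on at most two sides. So it is enough to find an arrow leaving $U$ that lies in at most one neck leaving $U$.

Let $a$ be the smallest left end of a node of $U$. Choose $Q\in U$ minimal among the nodes of $U$ with left end $a$. Let $Q'$ be a node covered by $Q$ whose range contains $a$. Then $Q'\notin U$.

Since $Q$ is a maximal inner interval, $Q'_1\ne Q_1$. So $Q$ and $Q'$ have different right ends. By Lemma 3.3, the arrow $(Q,Q')$ lies on at most one side of type NE or SE.

Suppose it lies on a side of type NW or SW of a neck $(T,B)$. Then $B$ has left end $a$, and $T$ extends further left. So $T\notin U$, and this neck does not leave $U$. ∎

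**Lemma 4.4.** *Let $E$ be a set of necks and $d=\sum_{\nu\in E}\deg f_\nu$. Then $A_{-d}$ is zero or a maximal Cohen–Macaulay $A_0$-module.*

*Proof.* Extend $\deg$ linearly to $\mathbb Q^n$. Merge the nodes of $\mathcal H\cup\mathcal V$ into one node $*$, and view vectors in $\mathbb Q^n$ as flows along the arrows.

Sending half a unit along each side of each neck in $E$ gives a vector $\lambda$ with $0\le\lambda_\alpha\le1$ and $\deg\lambda=d$. Among all rational vectors with these two properties, choose $\lambda$ with the fewest coordinates equal to $1$. We claim that there are none.

Suppose that $\lambda_\alpha=1$ for $\alpha=(Q,Q')$. Let $U$ be the set of nodes reachable from $Q$ by following arrows with $\lambda<1$ forwards and arrows with $\lambda>0$ backwards. If $Q'\in U$, we can divert a small amount of flow from $\alpha$ to such a route. This contradicts the choice of $\lambda$.

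So $Q'\notin U$. All arrows leaving $U$ carry flow $1$, and all arrows entering $U$ carry flow $0$. The net flow out of $U$ is therefore the number of arrows leaving $U$. Since $\deg\lambda=d$, it is also at most the number of necks leaving $U$. This contradicts Lemma 4.3, applied to $U$ if $*\notin U$, and to its complement otherwise. The claim follows.

The conclusion is now Stanley's criterion [17], whose proof we recall. Choose $N\ge1$ with $N\lambda$ integral. The ring $A_0$ is a normal affine semigroup ring, so it is Cohen–Macaulay [10]. It is therefore a maximal Cohen–Macaulay module over itself through the finite injective map $y^b\mapsto y^{Nb}$.

This module is the direct sum of the submodules given by the classes of exponents modulo $N$. Since $0\le\lambda_\alpha<1$, the map $y^a\mapsto y^{N(a+\lambda)}$ identifies $A_{-d}$ with the summand of the class $N\lambda$. ∎

**Proposition 4.5.** *The ring $K[\mathcal P]$ is Cohen–Macaulay of dimension $\delta$.*

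*Proof.* The degree map $\mathbb Z^n\to\mathbb Z^{\mathcal M}$ is surjective. Every arrow lies on a path from $\mathcal H$ to $\mathcal V$, so the kernel contains a strictly positive vector. Hence $\dim A_0=n-m$.

By Proposition 4.2, the Koszul complex on the $f_\nu$ resolves $A/F$. Its degree zero part is a resolution of $K[\mathcal P]$ of length at most $r$. By Lemma 4.4, its non-zero terms are maximal Cohen–Macaulay $A_0$-modules. The depth lemma gives
$$\operatorname{depth}K[\mathcal P]\ge n-m-r=\delta .$$
Proposition 3.7 gives $\dim K[\mathcal P]\le\delta$. ∎

### 4.3. The main theorem

**Definition 4.6.** A matching $W$ is *proper* if every $Q\in\mathcal M$ satisfies the following conditions.

- **(P1)** Some arrow entering $Q$ is not in $W$.
- **(P2)** If every path from $Q$ to $\mathcal V$ meets $W$, then $\Gamma_Q$ is connected, and it stays connected after deleting the arrows of $W$ and the necks that meet $W$.

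In particular, $W$ is proper if every $Q\in\mathcal M$ has an entering arrow and a leaving arrow outside $W$. Put
$$X_W=\bigcup_{(Q,Q')\in W}Q\cap Q'\ \subseteq V(\mathcal P).$$

Let $\mathcal Y_W$ be the component of $\mathcal Y$ defined by $\mathfrak q_W$. Let $\mathcal Y_W^\circ$ be its dense open subset where only the arrows of $W$ vanish. Then $\mathcal Y_W$ contains stable points if and only if (P1) holds, and in that case all points of $\mathcal Y^\circ_W$ are stable.

**Lemma 4.7.** *Let $W$ be a matching satisfying (P1), let $y\in\mathcal Y_W^\circ$, and put $x=\pi(y)$. If $W$ is proper, the stable lifts of $x$ form one orbit. Otherwise $\dim\pi^{-1}(x)>m$.*

*Proof.* Since $\eta_Q\ne0$, we have $x|_Q=0$ exactly when every path from $Q$ to $\mathcal V$ meets $W$. Fix such a $Q$. By Lemma 3.6, it suffices to show that $\Sigma_Q(y)$ has a one-dimensional solution space exactly when the two connectivity conditions in (P2) hold.

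Each edge of $\Gamma_Q$ gives an equation $uz_\alpha=u'z_{\alpha'}$. If its neck misses $W$, then $u,u'\ne0$. If its neck meets $W$, then each side has exactly one arrow of $W$, so $u\neq0$ if and only if $\alpha\in W$.

Suppose that both graphs are connected, and let $z$ be a solution. On the arrows outside $W$ it is a multiple of $y$. After subtracting this multiple, $z$ vanishes there. The vanishing then spreads through $\Gamma_Q$, because an arrow of $W$ has a non-zero coefficient in each of its equations. So the solution space is one-dimensional.

If the forest $\Gamma_Q$ is disconnected, there are at least two more unknowns than equations. If the smaller graph is disconnected, restricting $y$ to each of its components gives independent solutions. ∎

**Theorem 4.8.** *Let $\mathcal P$ be a claw-free collection of cells, and let $K$ be any field. Then $I_{\mathcal P}$ is radical, $K[\mathcal P]$ is Cohen–Macaulay, and*
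$$I_{\mathcal P}=\bigcap_{W\ \mathrm{proper}}J_{X_W}$$
*is the minimal primary decomposition. Distinct proper matchings give distinct primes, all of height $|\mathcal P|$. In particular, $I_{\mathcal P}$ is prime if and only if the empty matching is the only proper one.*

*Proof.* By Propositions 4.2 and 4.5, $I_{\mathcal P}$ is radical, $K[\mathcal P]$ is Cohen–Macaulay, and all components of $\mathcal Z$ have dimension $\delta$. It remains to list these components. Let $\mathcal Z_W$ be the closure of $\pi(\mathcal Y_W)$.

Let $W$ be proper. By Lemma 4.7, the fibres of $\pi$ on $\mathcal Y_W^\circ$ are single orbits. So $\dim\mathcal Z_W=n-r-m=\delta$, and $\mathcal Z_W$ is a component.

Suppose that $W'\ne W$ is proper and $\mathcal Z_{W'}=\mathcal Z_W$. Then the dense constructible subsets $\pi(\mathcal Y_W^\circ)$ and $\pi(\mathcal Y_{W'}^\circ)$ meet. A common point has stable lifts in two different orbits, contrary to Lemma 4.7.

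Conversely, every point of $\mathcal Z$ has a stable lift. So each component of $\mathcal Z$ equals $\mathcal Z_W$ for some matching $W$ satisfying (P1). If $W$ were not proper, the fibres over a dense constructible subset of $\mathcal Z_W$ would have dimension greater than $m$. This would give $\dim\mathcal Y>\delta+m=n-r$, a contradiction.

Finally, $x_v$ vanishes on $\mathcal Z_W$ exactly when some path from $H_v$ to $V_v$ meets $W$. An arrow $(Q,Q')$ lies on such a path exactly when $v\in Q\cap Q'$. By Proposition 2.1, the ideal of $\mathcal Z_W$ is $J_{X_W}$. ∎

Each $X_W$ is a union of closed chains of intervals, with consecutive intervals linked by a neck. These chains take the place of the necklace of a closed path in [5].

**Example 4.9.** Remove the central cell and the four corner cells from $[0,5]\times[0,5]$. The resulting polyomino is claw-free and not thin. Its maximal inner intervals are $[0,5]\times[3,4]$, $[1,4]\times[3,5]$ and their images under the rotations of the square.

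There are four necks $(T,B)$, and the intersections $T\cap B$ are the four cells touching the hole at its corners. The graph $G_{\mathcal P}$ is an 8-cycle, and both of its perfect matchings are proper. Hence $I_{\mathcal P}=J_\emptyset\cap J_X$, where $X=[1,4]\times[1,4]$.

## 5. Applications and open questions

**Discussion 5.1.** Let $\mathcal P$ be a thin polyomino with at least two cells. The elements of $\mathcal M$ are horizontal or vertical *strips*. Call the two long boundary segments of a strip its *rails*, and its transversal edges its *rungs*. A *junction* is a cell lying in two strips. A rung is *free* if it is an edge of no junction. A *gate* is a common edge of two junctions.

Identify an arrow $(Q,Q')$ with $Q\cap Q'$. The arrows are then the rails, the junctions and the free rungs. A horizontal strip is entered by its rails and left by its junctions and free rungs. For a vertical strip the roles are reversed.

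The necks are the gates and the pinches. For a gate between junctions $c$ and $c'$, the sides are $\{c,\rho\}$ and $\{c',\rho'\}$. Here $\rho$ and $\rho'$ are the rails containing the gate, of the strips through $c$ and $c'$ respectively. By thinness, $c$ and $c'$ are end cells of these two strips.

**Corollary 5.2.** *Let $\mathcal P$ be a thin polyomino without pinches. Its minimal primes correspond to the matchings $W$ such that no strip has both rails in $W$, and no strip has all its junctions and free rungs in $W$.*

*Proof.* The condition says that each strip has an entering and a leaving arrow outside $W$, so it implies properness. Conversely, let $W$ be proper, and suppose that all arrows leaving a strip $Q$ lie in $W$. Then $\Gamma_Q$ must be connected.

If $Q$ is horizontal, $\Gamma_Q$ has two vertices and no edge. If $Q$ is vertical, each of its rails contains two gates. So each end cell of $Q$ has neighbours on the left and on the right. By thinness, the next cell of $Q$ is not a junction. The two end cells are then isolated vertices of $\Gamma_Q$. Both cases are contradictory. ∎

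For a non-prime closed path, comparison with [5] shows that there is exactly one non-empty proper matching. Small changes of shape produce more components.

**Example 5.3.** Take the ring of eight cells around a unit hole, and attach a cell to the middle of each outer side. Index the four middle cells of the ring by $\mathbb Z/4$. Two consecutive middle cells are linked through a corner cell, and two opposite ones are linked through a rail.

The matchings correspond to the permutations of subsets of $\mathbb Z/4$ that move every element by $1$ or $2$. There are nine. The five with two successive steps of size $1$ contain all junctions of a strip, so they are not proper. Hence $I_{\mathcal P}$ has four minimal primes. They contain $0$, $8$, $8$ and $12$ variables.

The rings of simple polyominoes are normal. This does not extend to all prime polyominoes.

**Proposition 5.4.** *For the following polyomino, $K[\mathcal P]$ is a Cohen–Macaulay domain that is not normal. In particular, $I_{\mathcal P}$ has no squarefree initial ideal.*

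```
. # # # . . # # # . . # # # .
# o . # # # o . o # # # . o #
# . . . . # . . . # . . . . #
# . . . . # # . # # . . . . #
# . . . . . # . # . . . . . #
# o . . . o # . # o . . . o #
. # # # # # . . . # # # # # .
```

*Proof.* Both `#` and `o` denote cells. The polyomino is thin, has no pinch, and has twenty gates. Exactly 21 arrows lie in two necks. One is the lower rail $w_0$ of the middle strip in the top row. Each of the two loops contains ten more: its four cells marked `o`, and one rail of each of its six strips with at least three cells.

Number these arrows $w_1,\dots,w_{10}$ around a loop, starting with the marked cell adjacent to the middle strip. We use the same letters for their variables. Up to factors that occur in only one neck, the ten equations of that loop are
$$w_1=w_2,\quad w_2=w_3,\quad\dots,\quad w_9=w_{10},\qquad w_0=w_1w_{10}.$$
A matching containing one of $w_1,\dots,w_{10}$ would contain them all, and so would have two arrows on one side. A matching containing $w_0$ would contain $w_1$ or $w_{10}$. Hence only the empty matching exists, and $K[\mathcal P]$ is a Cohen–Macaulay domain by Theorem 4.8.

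Every strip has an entering and a leaving arrow that is not among the 21. So some monomial $\mu\in A_0$ involves exactly the remaining variables. The ring $(A/F)_\mu$ has a unit in each degree $e_Q$. It is therefore a Laurent polynomial ring over $K[\mathcal P]_\mu$.

On the other hand, eliminating variables with the displayed equations gives
$$(A/F)_\mu\cong L[a,b]/(ua^2-u'b^2).$$
Here $L$ is a Laurent polynomial ring, $u,u'$ are units of $L$, and $a,b$ are the variables $w_1$ of the two loops. The localization at $(a,b)$ is one-dimensional and not regular. So $K[\mathcal P]$ is not normal.

The last assertion follows because a homogeneous toric ideal with a squarefree initial ideal defines a normal ring [18, Proposition 13.15]. ∎

Hibi and Qureshi [9] conjectured that $I_{\mathcal P}$ is the toric ideal of a finite simple graph only when $\mathcal P$ is simple; see also [14, Section 3].

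**Proposition 5.5.** *Let $\mathcal P$ be obtained from $[0,3]\times[0,3]$ by removing $C(1,1)$ and $C(2,2)$. Then $\mathcal P$ is a non-simple polyomino, and $I_{\mathcal P}$ is the toric ideal of a finite simple graph.*

*Proof.* The cell $C(1,1)$ is a hole. The two cells at the only pinch are not junctions, so $\mathcal P$ is claw-free. There are no gates, so there is just one neck. By Theorem 4.8, $K[\mathcal P]$ is a domain of dimension $15-7=8$.

Take variables $s_0,s_1,s_3,t_0,t_1,t_3,p,q$, and write $s_2=t_2=p$. Send
$$x_{22}\mapsto pq,\qquad x_{32}\mapsto s_3q,\qquad x_{23}\mapsto qt_3,$$
and send every other $x_{ij}$ to $s_it_j$. Each of the four strips maps to a matrix of rank one. The fifteen images are the edges of a connected simple graph on eight vertices, containing the triangle $p,s_0,t_0$.

The edge ring of this graph has dimension $8$ and is a quotient of the domain $K[\mathcal P]$. So the two rings coincide. ∎

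The last example shows that Theorem 4.8 needs its hypothesis.

**Example 5.6.** The following polyomino has 46 cells and two claws, which meet at its only pinch.

```
. . . . # # # # # .
. . . # # . . . # #
. . . # . . . . . #
. # # # # # . . . #
# # . # . # # . . #
# . . # # . # . # #
# . . . # # # # # .
# . . . . . # . . .
# # . . . # # . . .
. # # # # # . . . .
```

It is the union of two closed paths. Each consists of four strips of five cells surrounding a square, together with the four corner cells of that square. Let $X$ consist of the vertices on the boundaries of the two squares and the vertices of the eight corner cells.

The two boundaries cross twice, and two corner cells share the pinch. So $|X|=2\cdot24-3=45$. Every strip either has a rail in $X$ or has only one rung not contained in $X$. Hence $I_{\mathcal P}\subseteq(x_v:v\in X)$.

Thus $I_{\mathcal P}$ has height $45$, attaining the bound of Proposition 3.7. It is not unmixed, because $J_\emptyset$ has height $46$.

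We close with three questions.

**(a)** Simple polyominoes can contain claws, so some claws are harmless. Is there a natural condition on their position in the neck structure under which $I_{\mathcal P}$ remains radical?

**(b)** Theorem 4.8 gives each minimal prime as an ideal of variables plus a lattice ideal. Can minimal generators of these lattice ideals be read from $G_{\mathcal P}$?

**(c)** In Proposition 5.4, normality fails because $G_{\mathcal P}$ contains two odd cycles joined by an alternating path. Which configurations in $G_{\mathcal P}$ characterize normality for prime claw-free collections?

## References

[1] K. Altmann, L. Hille, Strong exceptional sequences provided by quivers, *Algebr. Represent. Theory* 2 (1999), 1–17.

[2] C. Cisto, R. Jahangir, F. Navarra, On Cohen–Macaulay non-prime collections of cells, arXiv:2401.09152.

[3] C. Cisto, F. Navarra, Primality of closed path polyominoes, *J. Algebra Appl.* 22 (2023).

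[4] C. Cisto, F. Navarra, R. Utano, On Gröbner bases and Cohen–Macaulay property of closed path polyominoes, *Electron. J. Combin.* 29(3) (2022).

[5] C. Cisto, F. Navarra, D. Veer, Polyocollection ideals and primary decomposition of polyomino ideals, *J. Algebra* 641 (2024), 498–529; revised version arXiv:2302.08337.

[6] D. Eisenbud, B. Sturmfels, Binomial ideals, *Duke Math. J.* 84 (1996), 1–45.

[7] B. Ganter, R. Wille, *Formal Concept Analysis*, Springer, 1999.

[8] J. Herzog, S. Saeedi Madani, The coordinate ring of a simple polyomino, *Illinois J. Math.* 58 (2014), 981–995.

[9] T. Hibi, A. A. Qureshi, Nonsimple polyominoes and prime ideals, *Illinois J. Math.* 59 (2015), 391–398.

[10] M. Hochster, Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes, *Ann. of Math.* 96 (1972), 318–337.

[11] S. Hoşten, J. Shapiro, Primary decomposition of lattice basis ideals, *J. Symbolic Comput.* 29 (2000), 625–639.

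[12] N. Larney, Primality of dilated closed path polyominoes, arXiv:2609.30086.

[13] C. Mascia, G. Rinaldo, F. Romeo, Primality of multiply connected polyominoes, *Illinois J. Math.* 64 (2020), 291–304.

[14] F. Navarra, A. A. Qureshi, Recent advances in the theory of polyomino ideals, arXiv:2511.22778.

[15] A. A. Qureshi, Ideals generated by 2-minors, collections of cells and stack polyominoes, *J. Algebra* 357 (2012), 279–303.

[16] A. A. Qureshi, T. Shibuta, A. Shikama, Simple polyominoes are prime, *J. Commut. Algebra* 9 (2017), 413–422.

[17] R. P. Stanley, Linear Diophantine equations and local cohomology, *Invent. Math.* 68 (1982), 175–193.

[18] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[19] H. Wang, J. Guo, A class of polyocollection ideals with quadratic Gröbner bases, arXiv:2607.22108.
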